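\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]


\begin{document}
\title[3D MHD Around Couette Flow by Contraction]{Stability of 3D MHD Around Couette Flow by a Contraction Argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Knobel's theorem on the three-dimensional magnetohydrodynamic (MHD) equations near Couette flow and a constant spanwise magnetic field. With viscosity and resistivity $\mu$, $x$-average free perturbations of size $\mu^\gamma$, $5/6\le\gamma\le1$, are globally stable, although their $z$-averaged vorticity can grow by a factor $\mu^{\gamma-1}$.

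We attach to each frequency $\xi$ one number $a(\xi)$ that measures the whole history of that mode, and show that the nonlinear term in Duhamel's formula is bounded by $\mu^{-5/6}a*a$. Stability then follows from the contraction principle, and growth from the second Picard iterate. The argument also lowers the required Sobolev index from $N\ge7$ to $N\ge2$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Consider a conducting fluid on $\T\times\R\times\T$, with viscosity and resistivity both equal to $\mu\in(0,1]$, near the steady state
\[
V_s=(y,0,0),\qquad B_s=(0,0,\alpha),\qquad\alpha\ne0.
\]
The perturbations $V,B$ of the velocity and the magnetic field solve
\begin{equation}\label{MHD}
\begin{aligned}
\p_tV+y\p_xV+V^ye_1+(V\cdot\nabla)V+\nabla\Pi&=\mu\Delta V+\alpha\p_zB+(B\cdot\nabla)B,\\
\p_tB+y\p_xB-B^ye_1+(V\cdot\nabla)B&=\mu\Delta B+\alpha\p_zV+(B\cdot\nabla)V,\\
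\nabla\cdot V=\nabla\cdot B&=0.
\end{aligned}
\end{equation}
Knobel \cite{K3D} discovered that perturbations of size between $\mu$ and $\mu^{5/6}$ can leave the linear dynamics and nevertheless remain stable. The proof in \cite{K3D} is a bootstrap on six coupled energies, followed by a separate error analysis for the lower bounds. The purpose of this article is to prove the same theorem by a much shorter argument, which rests on three observations.

\medskip
\noindent$\diamond$ \emph{Time norms can be taken before summing over frequencies.} Each nonlinear estimate then becomes H\"older's inequality for three functions of time. No ghost multipliers and no high--low frequency decompositions are needed.

\medskip
\noindent$\diamond$ \emph{One anisotropic norm captures both inviscid damping and the smallness of the $x$-average.} We weight the $y$ and $z$ components more heavily than the $x$ component. This replaces two of the six energies, and the pressure becomes a bounded projection.

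\medskip
\noindent$\diamond$ \emph{The resulting estimate gives a contraction.} It constructs the solution and also bounds the error of the second Picard iterate, on which the growth can be read off.

\subsection{Main results}
Let $F$ be the $z$-average of $\p_yV^x-\p_xV^y$. The subscripts below select Fourier modes in $x$ and $z$; see Subsection~\ref{sub:not}. Initial data are always real and divergence free.

\begin{thm}\label{thm:short}
Let $N\ge2$ and $\alpha\ne0$. There is $\delta>0$ such that, for $5/6\le\gamma\le1$ and $0<\mu\le1$, all $x$-average free data with $\|(V_{in},B_{in})\|_{H^{N+1}}=\eps\le\delta\mu^\gamma$ give rise to a unique solution of \eqref{MHD} in $C([0,\infty);H^N)$. Moreover:

\medskip
\noindent$\bullet$ Decay: for all $t\ge0$,
\[
\|(V,B)_{\ne\ne}\|_{L^2}+\mu^{1-\gamma}\|F_{\ne}\|_{L^2}+\langle t\rangle^{-1}\|B_{\ne=}\|_{L^2}\lesssim\eps e^{-\mu^{1/3}t}.
\]
\noindent$\bullet$ Growth: for each such $\eps$ there are data with $F_{in}=0$ and $\|F(\mu^{-1/3})\|_{L^2}\gtrsim\mu^{-1}\eps^2$.
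\end{thm}

This is a shortened form of Theorem~\ref{thm:main} in Section~\ref{sec:main}. That theorem contains every assertion of the main theorem of \cite{K3D} (Theorem~3 there, summarized there as Theorem~1) under the same smallness assumption. It needs only $N\ge2$ in place of $N\ge7$, and its lower bounds hold for all $\mu\le1$. The proof uses no result of \cite{K3D}. The separate theorems of \cite{K3D} on the optimality of the exponent $5/6$ are not treated here.

\subsection{Change of Coordinates}
Put $v(t,x,y,z)=V(t,x+yt,y,z)$, define $b$ from $B$ in the same way, and set
\[
\p_y^t=\p_y-t\p_x,\qquad\nabla_t=(\p_x,\p_y^t,\p_z),\qquad\Delta_t=\nabla_t\cdot\nabla_t=-\Lambda_t^2,\qquad\mathbb P_t=1-\nabla_t\Delta_t^{-1}\nabla_t\cdot{}.
\]
Then $U=(v,b)$ satisfies
\begin{equation}\label{sys}
\begin{aligned}
\p_tv+v^ye_1-2\p_x\nabla_t\Delta_t^{-1}v^y-\alpha\p_zb-\mu\Delta_tv&=\mathbb P_t\cN_v,\\
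\p_tb-b^ye_1-\alpha\p_zv-\mu\Delta_tb&=\cN_b,
\end{aligned}
\end{equation}
with $\nabla_t\cdot v=\nabla_t\cdot b=0$, where $\cN=(\cN_v,\cN_b)$ is given by
\begin{equation}\label{NL}
\cN_v=(b\cdot\nabla_t)b-(v\cdot\nabla_t)v,\qquad\cN_b=(b\cdot\nabla_t)v-(v\cdot\nabla_t)b=\nabla_t\times(v\times b).
\end{equation}
The change of variables preserves $L^2$ norms and the class $C([0,\infty);H^N)$. From now on, divergence free refers to $\nabla_t$.

\subsection{Literature Overview}
For the $3d$ Navier--Stokes equations near Couette flow, Sobolev stability was proved at size $\mu^{3/2}$ in \cite{BGM} and at size $\mu$ in \cite{WZ}. For $3d$ MHD with a strong constant field, size $\mu$ was reached in \cite{Liss,RZZ} for Diophantine field directions and in \cite{WXZ} for rational ones. For $2d$ MHD with a constant field we refer to \cite{Dolce,Knr,Kecho,WYZ}.

The closest work is \cite{K3D}, and we take several ideas from it. These are the unknowns $f,g,h$, the balance between $\mu^{1/6}f$ and $\nabla g$, the improved size of the $x$-average of the $y,z$ components, and the use of two magnetic modes to produce growth. The corrected velocity $\tilde v$ is also Knobel's \cite{Knr,Kecho,K3D}, and our weight $w$ is a variant of the weight $A^g$ of \cite{K3D}. The time integral in \eqref{time} below underlies the multipliers commonly used in this subject; see \cite{BGM,Liss,WXZ}.

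The functional framework is classical. The fixed point scheme goes back to Fujita and Kato \cite{FK}, time norms inside the frequency sum to Chemin and Lerner \cite{CL}, and pointwise Fourier majorants to Le Jan and Sznitman \cite{LJS}. Near Couette flow, space-time estimates for each $x$-frequency are summed in \cite{CLWZ}. Our contribution is to localize in all three frequencies and to find a norm, built on the weight $\theta$ below, in which the estimates close at size $\mu^{5/6}$.

\subsection{Notations and Conventions}\label{sub:not}
Frequencies are $\xi=(k,\eta,l)\in\Z\times\R\times\Z$, with $\widehat{\nabla\phi}=i\xi\hat\phi$, and $*$ is convolution in $\xi$. We write
\[
\xi^t=(k,\eta-kt,l),\qquad p=|\xi^t|,\qquad\kappa=|(k,l)|.
\]
Pointwise statements in $\xi$ hold almost everywhere. As in \cite{K3D}, a first subscript $=$ or $\ne$ selects $k=0$ or $k\ne0$, and a second one selects $l=0$ or $l\ne0$. Further, $\phi_\diamond$ is the $z$-average and $\phi_\sim=\phi-\phi_{\ne=}$. The \emph{planar part} of a vector field $Y$ is $\bar Y=(Y^x_\diamond,Y^y_\diamond,0)$. For pairs of vector fields, this notation and the taking of components apply to both entries.

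We use $\|\cdot\|_q$ only for the norm of $L^q(0,\infty)$ in time. For a function $\phi$ of time and a frequency $\xi$, let
\[
[\phi]_\xi=\|\phi\|_\infty+\mu^{1/2}\|p\phi\|_2.
\]
A \emph{test function} at $\xi$ is a measurable $\Phi\ge0$ with $[\Phi]_\xi\le1$. Implicit constants depend only on $N$ and $\alpha$.

\section{Effects and Heuristics}

\subsection{The $z$-Average}
For a divergence free pair $U=(v,b)$ we define
\[
f=\p_y^t\bar v^x-\p_x\bar v^y,\qquad g=\Lambda_t^{-2}(\p_y^t\bar b^x-\p_x\bar b^y),\qquad u=(v-\bar v,\,b-\bar b).
\]
Thus $\hat f$, $\hat g$ are supported on $l=0$, and
\begin{equation}\label{BS}
\bar v=(-\p_y^t,\p_x,0)\Lambda_t^{-2}f,\qquad\bar b=(-\p_y^t,\p_x,0)g.
\end{equation}
The remainder $u$ is divergence free, and only its $z$ components have a nonzero $z$-average.

Regard the right-hand side of \eqref{sys} as a given forcing with $\cN_b=\nabla_t\times M$, and put $\cE=M^z_\diamond$. The constraint propagates, because $(\xi^t\cdot\hat v,\xi^t\cdot\hat b)$ solves a homogeneous linear ODE. Averaging \eqref{sys} gives
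\begin{equation}\label{avg}
(\p_t-\mu\Delta_t)f=\p_y^t\bar\cN_v^x-\p_x\bar\cN_v^y,\qquad(\p_t-\mu\Delta_t)g=-\cE,\qquad(\p_t-\mu\Delta_t)\bar v_==(\bar\cN_v^x)_=\,e_1.
\end{equation}
For the nonlinearity \eqref{NL} we have $\cE=(v^xb^y-v^yb^x)_\diamond$.

\subsection{Heuristics on the threshold}
The following explains our choice of weights and is not used in the proofs. The relevant times are $t\approx\mu^{-1/3}$. A potential $g$ of size $\eps$ creates vorticity of size $t^3\eps^2=\mu^{-1}\eps^2$. In turn, $f$ amplifies $\nabla g$ at the rate $t^2k^2p^{-2}|\hat f|$, whose time integral is about $\mu^{-2/3}|\hat f|$. This loop, identified in \cite{K3D}, is harmless when $\eps\ll\mu^{5/6}$.

The large component $\bar b^x\approx\mu^{-1/3}\eps$ also acts on $u$, through $\bar b^x\p_xu$ and $u^y\p_y^t\bar b^x$. The second term requires inviscid damping of $u^y$. Incompressibility gives $|\hat u^y|\lesssim\kappa p^{-1}|\hat u|$, but $\|\kappa/p\|_2$ can be as large as $(\kappa/|k|)^{1/2}$. We put exactly this loss into the norm of $u^{y,z}$, and it turns out that the first term can afford it. We cap the weight at $\mu^{-1/6}$, where enhanced dissipation does the same job.

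\subsection{Linear dynamics}
Define, for vectors or pairs of vectors $Y$,
\[
\theta=\begin{cases}\min\{(\kappa/|k|)^{1/2},\mu^{-1/6}\},&k\ne0,\\ \mu^{-1/6},&k=0,\end{cases}\qquad\qquad|Y|_\theta=|Y^x|+\theta|Y^{y,z}|.
\]
Then $\theta\ge1$ and $\theta|k|\le(|k|\kappa)^{1/2}\le p$. For $k\ne0$ we have the elementary bounds
\begin{equation}\label{time}
\int_\R\frac{|k|\kappa}{p^2}\dd t=\pi,\qquad\int_s^tp^2\dd\tau\ge\frac{(t-s)^3}{12}\quad(s\le t),\qquad\|\phi\|_2\lesssim\mu^{-1/6}[\phi]_\xi.
\end{equation}
For the last one, note that $p\ge|t-\eta/k|$. Hence $p\le\mu^{-1/3}$ only for a time $2\mu^{-1/3}$, and $\|\phi\|_2^2\le2\mu^{-1/3}\|\phi\|_\infty^2+\mu^{2/3}\|p\phi\|_2^2$. Let $S(t,s)=\exp(-\mu\int_s^tp^2\dd\tau)$.

\begin{lemma}\label{lem:lin}
Divergence free solutions of \eqref{sys} with given forcing satisfy, at each frequency,
\[
|\hat u(t)|_\theta\lesssim S(t,0)|\hat u(0)|_\theta+\int_0^tS(t,s)\,|(\cN-\bar\cN)^\wedge(s)|_\theta\dd s.
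\]
\end{lemma}
\begin{proof}
For $l=0$ only the $z$ components are present, and they solve a forced heat equation. Let $l\ne0$. The projection $\mathbb P_t$ is bounded for $|\cdot|_\theta$, because $|\xi^t/p|_\theta\le2\theta$ and
\[
p^{-1}|\xi^t\cdot Y|\le p^{-1}|k||Y^x|+|Y^{y,z}|\le\theta^{-1}|Y|_\theta.
\]
Dissipation contributes the scalar factor $S$. By Duhamel's formula it therefore suffices to bound the unforced flow without dissipation. Dropping hats and setting $\tilde v=v+(i\alpha l)^{-1}b^ye_1$, this flow reads
\[
\p_t\tilde v=i\alpha l\,b+2kp^{-2}v^y\xi^t,\qquad\p_tb=i\alpha l\,\tilde v.
\]
The energy $\cH=|\tilde v|^2+|b|^2+\theta^2(|v^{y,z}|^2+|b^{y,z}|^2)$ is comparable to $|(v,b)|_\theta^2$. The terms containing $i\alpha l$ cancel in $\p_t\cH$. Incompressibility gives $\xi^t\cdot\tilde v=k(i\alpha l)^{-1}b^y$ and $(\xi^t)^{y,z}\cdot v^{y,z}=-kv^x$. Hence
\[
|\p_t\cH|\le\frac{4k^2}{p^2}|v^y|\Big(\frac{|b^y|}{|\alpha l|}+\theta^2|v^x|\Big)\lesssim\frac{\theta k^2}{p^2}\cH\le\frac{|k|\kappa}{p^2}\cH.
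\]
Gr\"onwall's inequality and \eqref{time} give $\cH(t)\lesssim\cH(s)$.
\end{proof}

The next lemma turns such Duhamel bounds into bounds for $[\,\cdot\,]_\xi$.

\begin{lemma}\label{lem:duh}
Fix $\xi$. Let $m>0$ be constant if $k=0$, and let $m(t)\le e^{2\mu^{1/3}(t-s)}m(s)$ for $s\le t$ otherwise. If $r\ge0$ is locally integrable and $0\le\phi(t)\lesssim S(t,0)\phi_0+\int_0^tS(t,s)r(s)\dd s$, then
\[
[m\phi]_\xi\lesssim m(0)\phi_0+\sup_\Phi\int_0^\infty mr\Phi\dd t,
\]
where $\Phi$ ranges over the test functions at $\xi$.
\end{lemma}
\begin{proof}
By \eqref{time} and $\sup_{\tau\ge0}e^{2\tau-\tau^3/24}<\infty$, we have $m(t)S(t,s)\lesssim m(s)S(t,s)^{1/2}$. Thus $m\phi\lesssim\Psi$, where $\p_t\Psi+\frac\mu2p^2\Psi=mr$ and $\Psi(0)=m(0)\phi_0$. Multiplying by $\Psi$ and integrating shows that $\Psi_T=\mathbf 1_{[0,T]}\Psi$ obeys
\[
[\Psi_T]_\xi^2\lesssim\Psi(0)^2+\int_0^\infty mr\Psi_T\dd t\le\Psi(0)^2+[\Psi_T]_\xi\sup_\Phi\int_0^\infty mr\Phi\dd t.
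\]
Absorb the factor $[\Psi_T]_\xi$ and let $T\to\infty$.
\end{proof}

\section{Main Theorem and Energies}\label{sec:main}
Besides $f$ and $g$, the statement in \cite{K3D} uses the unknowns
\[
\tilde v=v_\sim+(\alpha\p_z)^{-1}b^y_\sim e_1,\qquad\tilde b=b_\sim,\qquad h=(v^z_\diamond,b^z_\diamond).
\]
They are well defined since $b^y_\sim$ has zero $z$-average.

\begin{thm}\label{thm:main}
Let $N\ge2$ and $\alpha\ne0$. There is $\delta>0$ such that the following holds for all $5/6\le\gamma\le1$ and $0<\mu\le1$. If $x$-average free data satisfy
\begin{equation}\label{small}
\|(\tilde v_{in},\tilde b_{in},g_{in},h_{in})\|_{H^{N+1}}+\mu^{1-\gamma}\|f_{in}\|_{H^N}=\eps\le\delta\mu^\gamma,
\end{equation}
then \eqref{sys}--\eqref{NL} has a unique solution in $C([0,\infty);H^N)$, with the following properties.

\medskip
\noindent$\bullet$ Global bounds, with time norms over $(0,\infty)$:
\begin{equation}\label{glob}
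\|(\tilde v,\tilde b,h)\|_{L^\infty H^N}+\mu^{1-\gamma}\|f\|_{L^\infty H^N}+\|g\|_{L^\infty H^{N+1}}+\mu^{1/2}\|\nabla_tg\|_{L^2H^{N+1}}\lesssim\eps.
\end{equation}
\noindent$\bullet$ Inviscid damping and enhanced dissipation, for all $t\ge0$:
\begin{equation}\label{decay}
\begin{aligned}
\|(v,b)_{\ne\ne}\|_{L^2}+\langle t\rangle\|(v^y,b^y)_{\ne\ne}\|_{L^2}&\lesssim\eps e^{-\mu^{1/3}t},\\
\mu^{1-\gamma}\big(\|f_\ne\|_{L^2}+\langle t\rangle\|v^x_{\ne=}\|_{L^2}+\langle t\rangle^2\|v^y_{\ne=}\|_{L^2}\big)+\|v^z_{\ne=}\|_{L^2}&\lesssim\eps e^{-\mu^{1/3}t},\\
\|g_\ne\|_{L^2}+\langle t\rangle^{-1}\|b^x_{\ne=}\|_{L^2}+\|(b^y,b^z)_{\ne=}\|_{L^2}&\lesssim\eps e^{-\mu^{1/3}t}.
\end{aligned}
\end{equation}
\noindent$\bullet$ Linear and nonlinear growth: for each $0<\eps\le\delta\mu^\gamma$ there are data as in \eqref{small}, with $f_{in}=0$, such that
\begin{equation}\label{grow}
\|b^x_{\ne=}(t)\|_{L^2}\gtrsim t\eps\quad\text{for }0\le t\le\mu^{-1/3},\qquad\|f(\mu^{-1/3})\|_{L^2}\gtrsim\mu^{-1}\eps^2.
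\end{equation}
For $\eps=\delta\mu^\gamma$ the last lower bound equals $\delta\mu^{-(1-\gamma)}\eps$.
\end{thm}

We use two time-dependent weights, the second only for $l=0$:
\[
E_k=\begin{cases}e^{\mu^{1/3}t},&k\ne0,\\1,&k=0,\end{cases}\qquad\qquad w=|k|+\mu^{1/3}p+\frac{|\eta|}{E_k}.
\]
The elementary properties of $w$ are collected in Lemma~\ref{lem:w}. In particular, $m=E_k$ and $m=E_kw$ are admissible in Lemma~\ref{lem:duh}. The \textbf{amplitude} of a divergence free pair $U$ is
\[
a_U(\xi)=\Big[E_k\Big(|\hat u|_\theta+\mu^{1/6}|\hat f|+w|\hat g|+\mathbf 1_{k=0}|\hat{\bar v}|\Big)\Big]_\xi,\qquad\text{and}\qquad\|U\|_\cX=\|\langle\xi\rangle^Na_U\|_{L^2_\xi}.
\]
Let $\cX$ be the space of real divergence free pairs with $\hat U(\cdot,\xi)$ continuous for almost every $\xi$ and $\|U\|_\cX<\infty$. By \eqref{BS} we have $\sup_t|\hat U|\lesssim\mu^{-1/3}a_U$. It follows that $\cX$ is complete and, by dominated convergence, that $\cX\subset C([0,\infty);H^N)$.

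Let $U_L$ be the solution of \eqref{sys} with the given data and no forcing. For $U\in\cX$, let $\cQ(U)$ be the solution of \eqref{sys} with zero data and with the forcing \eqref{NL} computed from $U$. At each frequency both are solutions of a linear ODE. The equation to be solved is $U=U_L+\cQ(U)$, and the theorem follows from two propositions.

\begin{prop}\label{prop:main}
Let $U\in\cX$ and $a=a_U$. Then
\begin{equation}\label{key}
a_{\cQ(U)}\lesssim\mu^{-5/6}\,a*a.
\end{equation}
Moreover, $\|\hat\cE(\cdot,\xi)\|_1\lesssim\mu^{-5/6}(a*a)(\xi)$ if $k=l=0$.
\end{prop}

\begin{prop}\label{prop:grow}
For each $\eps>0$ there are $x$-average free data with $\tilde v_{in}$, $\tilde b_{in}$, $h_{in}$, $f_{in}$ all zero and $\|g_{in}\|_{H^{N+1}}=\eps$, such that the potential $g_L$ of $U_L$ and the vorticity $f_Q$ of $\cQ(U_L)$ satisfy
\[
\|\hat g_L(t,1,\cdot,0)\|_{L^2(-1,0)}\gtrsim\eps,\qquad\|f_Q(t)\|_{L^2}\gtrsim\eps^2t^3\qquad\text{for }0\le t\le\mu^{-1/3}.
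\]
\end{prop}

Proposition~\ref{prop:main} is proved in Sections~\ref{sec:non} and~\ref{sec:avg}, and Proposition~\ref{prop:grow} in Section~\ref{sec:grow}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Existence.} The data vanish at $k=0$, and $\theta\le\langle l\rangle$ for $k\ne0$. So \eqref{avg} and Lemmas~\ref{lem:lin} and~\ref{lem:duh} give
\[
a_{U_L}\lesssim\langle\xi\rangle\big(|\hat u_{in}|+|\hat g_{in}|\big)+\mu^{1/6}|\hat f_{in}|.
\]
Since $u_{in}$ is controlled by $\tilde v_{in},\tilde b_{in},h_{in}$ and $\mu^{1/6}\le\mu^{1-\gamma}$, we get $\|U_L\|_\cX\lesssim\eps$. As $N>3/2$, Young's inequality gives
\begin{equation}\label{alg}
\|\langle\xi\rangle^N(a*a)\|_{L^2}\lesssim\|\langle\xi\rangle^Na\|_{L^2}\|a\|_{L^1}\lesssim\|\langle\xi\rangle^Na\|_{L^2}^2.
\end{equation}
Thus \eqref{key} implies $\|\cQ(U)\|_\cX\lesssim\mu^{-5/6}\|U\|_\cX^2$. By polarization, $\cQ(U)=\cB(U,U)$ for a symmetric bilinear map $\cB$ on $\cX$ of norm $\lesssim\mu^{-5/6}$. Now $\mu^{-5/6}\eps\le\delta$, so for small $\delta$ the map $U\mapsto U_L+\cQ(U)$ is a contraction of the closed ball of radius $2\|U_L\|_\cX$. Its fixed point $U$ is a global solution. Using $\cQ(U)-\cQ(U_L)=\cB(U-U_L,U+U_L)$, we obtain
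\begin{equation}\label{exp}
\|U\|_\cX\lesssim\eps,\qquad\|U-U_L\|_\cX\lesssim\delta\eps,\qquad\|U-U_L-\cQ(U_L)\|_\cX\lesssim\delta\mu^{-5/6}\eps^2.
\end{equation}

\textbf{Uniqueness.} The difference $W$ of two solutions $U,U'\in C([0,T];H^N)$ obeys
\[
\p_t\|W\|_{L^2}^2+2\mu\|\nabla_tW\|_{L^2}^2\lesssim\|W\|_{L^2}^2+\|(U,U')\|_{L^\infty}\|W\|_{L^2}\|\nabla_tW\|_{L^2}.
\]
Since $H^N\subset L^\infty$, Gr\"onwall's inequality shows that $W=0$ if the data agree.

\textbf{Global bounds.} Let $a=a_U$ and $A=a+\mu^{1-\gamma}|\hat f_{in}|+\mu^{-\gamma}a*a$. By \eqref{alg}, $\|\langle\xi\rangle^NA\|_{L^2}\lesssim\eps$. From $U=U_L+\cQ(U)$ and \eqref{key} we get $[E_k\hat f]_\xi\lesssim|\hat f_{in}|+\mu^{-1}a*a$. For $k\ne0$ we have $\langle\xi\rangle[\hat g]_\xi\lesssim[E_kw\hat g]_\xi\le a$. For $k=0$ we have $|\eta|[\hat g]_\xi\le a$, while \eqref{avg}, Lemma~\ref{lem:duh} and Proposition~\ref{prop:main} give $[\hat g]_\xi\lesssim\|\hat\cE\|_1\lesssim\mu^{-5/6}a*a$. Finally, $\tilde v,\tilde b,h$ are controlled at each frequency by $u$, $\bar v_=$ and $\bar b_==-\p_yg_=e_1$. Altogether
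\[
\|(\tilde v,\tilde b,h)^\wedge\|_\infty+\mu^{1-\gamma}[E_k\hat f]_\xi+\langle\xi\rangle[\hat g]_\xi\lesssim A(\xi),
\]
and \eqref{glob} follows by Plancherel's and Fubini's theorems.

\textbf{Decay.} For $k\ne0$ we have $|k|\langle t\rangle\lesssim\langle\xi\rangle p$ and $p\lesssim\langle\xi\rangle\langle t\rangle$. Incompressibility gives $p|\hat u^y|\lesssim\kappa|\hat u|$. With \eqref{BS} this yields
\[
\langle t\rangle|\hat u^y|\lesssim\langle\xi\rangle^2|\hat u|,\qquad\langle t\rangle|\hat{\bar v}^x|+\langle t\rangle^2|\hat{\bar v}^y|\lesssim\langle\xi\rangle^2|\hat f|,\qquad\langle t\rangle^{-1}|\hat{\bar b}^x|+|\hat{\bar b}^y|\lesssim\langle\xi\rangle|\hat g|.
\]
As $|\hat u|+\mu^{1-\gamma}|\hat f|+|\hat g|\lesssim e^{-\mu^{1/3}t}A$ and $N\ge2$, we obtain \eqref{decay}.

\textbf{Growth.} Take the data of Proposition~\ref{prop:grow}. For $k=1$, $l=0$ and $\eta\in(-1,0)$ we have $|\hat b^x|=(t-\eta)|\hat g|\ge t|\hat g|$. Hence \eqref{exp} gives, with $c,C>0$ independent of $\delta$,
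\[
\|b^x_{\ne=}(t)\|_{L^2}\ge(c-C\delta)t\eps\quad(t\le\mu^{-1/3}),\qquad\|f(\mu^{-1/3})\|_{L^2}\ge c\mu^{-1}\eps^2-C\mu^{-1/6}\delta\mu^{-5/6}\eps^2.
\]
For small $\delta$ this is \eqref{grow}.
\end{proof}

\subsection{Notation for the nonlinear terms}
By \eqref{avg} and Lemmas~\ref{lem:lin} and~\ref{lem:duh}, estimate \eqref{key} follows once we show, for every test function $\Phi$ at $\xi$, that
\begin{equation}\label{goal}
\int_0^\infty E_k\,r\,\Phi\dd t\lesssim\mu^{-5/6}(a*a)(\xi)
\end{equation}
for the four forcing terms
\[
r_u=|(\cN-\bar\cN)^\wedge|_\theta,\qquad r_f=\mu^{1/6}p\,|\hat{\bar\cN}_v|,\qquad r_==\mathbf 1_{k=0}|\hat{\bar\cN}_v|,\qquad r_g=w|\hat\cE|.
\]
Each of them is bounded by a convolution. By Tonelli's theorem we may fix $\xi=\xi_1+\xi_2$ and show that this pair contributes at most $C\mu^{-5/6}a(\xi_1)a(\xi_2)$. We may assume $0<a(\xi_j)<\infty$.

We write $p_j,\theta_j,w_j,\kappa_j$ for the symbols at $\xi_j$. For any unknown $\phi$ we write
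\[
\phi_j(t)=E_{k_j}(t)\,|\hat\phi(t,\xi_j)|\big/a(\xi_j),\qquad j=1,2.
\]
Since $E_k\le E_{k_1}E_{k_2}$, the weight $E_k$ is absorbed by this notation. The \emph{cost} of an interaction is its contribution to \eqref{goal} divided by $a(\xi_1)a(\xi_2)$. \textbf{We must show that every cost is $\lesssim\mu^{-5/6}$.} The definition of $a$ and \eqref{BS} give, with $[\,\cdot\,]=[\,\cdot\,]_{\xi_j}$,
\begin{equation}\label{basic}
\begin{gathered}
{}[u_j]\le1,\qquad[u_j^{y,z}]\le\theta_j^{-1},\qquad[f_j]\le\mu^{-1/6},\qquad[w_jg_j]\le1,\\
\bar v_j=f_j/p_j,\qquad\bar b_j=p_jg_j\le\mu^{-1/3}w_jg_j,\qquad\bar b^y_j=|k_j|g_j\le w_jg_j,\\
[\bar v_j]+[\bar b_j]\le2\quad\text{if }k_j=0.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:pair}
Let $\xi'=(k',\eta',l')$ be any frequency, and let $[\phi]_{\xi'}\le1$.
\begin{enumerate}
\item[(a)] If $k_j\ne0$, then $\|u_j+\bar v_j+\bar b_j^y\|_2\lesssim\mu^{-1/6}$ and $\|u_j^y\|_2\lesssim1$.
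\item[(b)] If $(k_j,k')\ne(0,0)$, then $\|(u_j+\bar v_j+\bar b_j^y)\phi\|_2\lesssim\mu^{-1/6}$ and $\|u_j^y\phi\|_2\lesssim1$.
\item[(c)] If $k_j=k'=0$ and $(l_j,l')\ne(0,0)$, then $\|u_j^{y,z}\phi\|_2\le\mu^{-1/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $u_j$ and $\bar b_j^y$ use the last bound in \eqref{time}. For $\bar v_j$ use $\|1/p_j\|_2\|f_j\|_\infty\lesssim\mu^{-1/6}$. If $\theta_j=\mu^{-1/6}$, then $\|u_j^y\|_2\lesssim\mu^{-1/6}\theta_j^{-1}=1$. Otherwise $\theta_j=(\kappa_j/|k_j|)^{1/2}$, and incompressibility gives
\[
p_ju_j^y\lesssim|k_j|u_j^x+\kappa_ju_j^{y,z}\le(|k_j|\kappa_j)^{1/2}\big(u_j^x+\theta_ju_j^{y,z}\big)\le(|k_j|\kappa_j)^{1/2}.
\]
Now apply the first identity in \eqref{time}.

(b) If $k_j\ne0$, use (a). If $k_j=0$, then $\|\phi\|_2\lesssim\mu^{-1/6}$, while $u_j+\bar v_j+\bar b_j^y\lesssim1$ and $u_j^y\le\mu^{1/6}$.

(c) One of the two frequencies has $p\ge1$, so the corresponding factor has $\|\cdot\|_2\le\mu^{-1/2}[\,\cdot\,]$. Moreover $[u_j^{y,z}]\le\mu^{1/6}$.
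\end{proof}

\section{Non-Average Estimates}\label{sec:non}
The nonlinearity is a sum of terms $\pm(Y\cdot\nabla_t)Z$ with $Y,Z\in\{v-\bar v,\,b-\bar b,\,\bar v,\,\bar b\}$. When both factors are planar, the term is planar and does not appear in $r_u$. The following lemma therefore proves \eqref{goal} for $r_u$.

\begin{lemma}\label{lem:non}
If $Y$ and $Z$ are not both planar, then
\[
\int_0^\infty E_k\big|\big(\hat Y(\xi_1)\cdot\xi_2^t\big)\hat Z(\xi_2)\big|_\theta\,\Phi\dd t\lesssim\mu^{-5/6}a(\xi_1)a(\xi_2).
\]
\end{lemma}
\begin{proof}
Since $Y$ is divergence free, $\hat Y(\xi_1)\cdot\xi_2^t=\hat Y(\xi_1)\cdot\xi^t$. Recall also that $\|p\Phi\|_2\le\mu^{-1/2}$.

\textbf{Interaction of two $x$-averages.} Let $k_1=k_2=0$. Then only $Y^{y,z}$ enters, and $\hat Y^y(\xi_1)=0$ if $l_1=0$. So the term vanishes if $Y$ is planar or if $l_1=l_2=0$. Otherwise, note that $\theta=\theta_2$, so $\phi=|\hat Z(\xi_2)|_\theta/a(\xi_2)$ satisfies $[\phi]_{\xi_2}\le1$. By Lemma~\ref{lem:pair}(c) the cost is at most
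\[
\|p\Phi\|_2\|u_1^{y,z}\phi\|_2\le\mu^{-1/2}\mu^{-1/3}.
\]

From now on $(k_1,k_2)\ne(0,0)$, and hence also $(k_1,k)\ne(0,0)$. We use the form $\hat Y(\xi_1)\cdot\xi^t$ and split $\bar b=\bar b^xe_1+\bar b^ye_2$.

\textbf{Terms without $\bar b^x$.} One factor is a component of $u$, and the other comes from $u$, $\bar v$ or $\bar b^y$. Up to exchanging the indices, Lemma~\ref{lem:pair}(b) bounds the cost by a constant times
\[
\theta\,\|p\Phi\|_2\|(u_1+\bar v_1+\bar b_1^y)u_2\|_2\lesssim\mu^{-1/6}\mu^{-1/2}\mu^{-1/6}.
\]

\textbf{Transport by $\bar b^x$.} This term carries the factor $k$, and $\|\theta k/p\|_2\le\sqrt\pi$ by \eqref{time}. The cost is at most a constant times
\[
\int_0^\infty\theta|k|\,\bar b_1u_2\Phi\dd t\le\|\theta k/p\|_2\|p\Phi\|_2\|\bar b_1\|_\infty\|u_2\|_\infty\lesssim\mu^{-1/2}\mu^{-1/3}.
\]

\textbf{Transport of $\bar b^x$.} Here $Z=\bar b^xe_1$ points in the $x$ direction, so no factor $\theta$ occurs. We return to the form $\hat Y(\xi_1)\cdot\xi_2^t$, in which $l_2=0$. By \eqref{basic},
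\[
(|k_2|u_1+p_2u_1^y)\,\bar b_2\le(u_1+\mu^{-1/3}u_1^y)\,p_2w_2g_2.
\]
By Lemma~\ref{lem:pair}(b) the cost is at most
\[
\big(\|u_1\Phi\|_2+\mu^{-1/3}\|u_1^y\Phi\|_2\big)\|p_2w_2g_2\|_2\lesssim\mu^{-1/3}\mu^{-1/2}.\qedhere
\]
\end{proof}

\section{The $z$-Average Estimates}\label{sec:avg}
Since $u^{x,y}$ has zero $z$-average and planar fields do not depend on $z$, mixed products of $u$ and a planar field do not contribute to $\bar\cN_v$ or $\cE$. There remain products of two components of $u$ and products of two planar fields.

By \eqref{BS}, every planar product carries the factor
\[
D=|k_1\eta_2-k_2\eta_1|=|\xi_1^t\times\xi_2^t|\le p_1p_2.
\]
For planar products we may therefore assume that at least two of $k,k_1,k_2$ are nonzero.

\subsection{Forcing of the Velocity}
We have $|\hat{\bar b}(\xi_1)\cdot\xi_2^t|=D|\hat g(\xi_1)|$. By \eqref{basic} and \eqref{w3}, the planar products in $E_k\hat{\bar\cN}_v$ are bounded, after normalization, by
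\[
R=\bar v_1f_2+(w_1g_1)(p_2w_2g_2).
\]

\textbf{Bound on $r_f$.} Lemma~\ref{lem:pair}(b) gives $\|\bar v_1f_2\|_2\lesssim\mu^{-1/3}$. Hence $\|R\|_2\lesssim\mu^{-1/2}$, and the cost is at most a constant times
\[
\mu^{1/6}\|p\Phi\|_2\big(\|u_1p_2u_2\|_2+\|R\|_2\big)\lesssim\mu^{1/6}\mu^{-1/2}\mu^{-1/2}.
\]

\textbf{Bound on $r_=$.} The products of components of $u$ are covered by Lemma~\ref{lem:non}. For the planar products we have $k_1=-k_2\ne0$. By Lemma~\ref{lem:pair}(a) and \eqref{time}, their cost is at most a constant times
\[
\|R\|_1\le\|\bar v_1\|_2\|f_2\|_2+\|w_1g_1\|_2\|p_2w_2g_2\|_2\lesssim\mu^{-1/2}+\mu^{-2/3}.
\]

\subsection{Forcing of the Magnetic Potential}
Recall that $\cE=(v^xb^y-v^yb^x)_\diamond$, so each product contains a $y$ component.

\textbf{Bound on $r_g$, products of components of $u$.} By symmetry it suffices to estimate
\[
\int_0^\infty w\,u_1^yu_2\Phi\dd t\le\mu^{-1/2}\|w/p\|_\infty\|u_1^yu_2\|_2.
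\]
If $k\ne0$, then $w/p\lesssim\mu^{-1/3}$ by \eqref{w1}, and $\|u_1^yu_2\|_2\lesssim1$ by Lemma~\ref{lem:pair}(b). If $k=0$, then $w/p\lesssim1$. Since $u_1^y=0$ unless $l_1\ne0$, parts (b) and (c) of the lemma give $\|u_1^yu_2\|_2\lesssim\mu^{-1/3}$. In both cases the cost is $\lesssim\mu^{-5/6}$.

\textbf{Bound on $r_g$, planar products.} Let $\xi_1$ be the frequency of the velocity. The product has modulus $Dp_1^{-2}|\hat f(\xi_1)||\hat g(\xi_2)|$. By \eqref{w3} and then \eqref{w1}, the cost is at most a constant times
\[
\int_0^\infty\Big(\frac{w_1^2}{p_1^2}f_1+\bar v_1p_2\Big)w_2g_2\,\Phi\dd t\lesssim\int_0^\infty\Big(f_1+\mu^{-2/3}\frac{k_1^2}{p_1^2}f_1+\bar v_1p_2\Big)w_2g_2\,\Phi\dd t.
\]
In the first term we put two factors with nonzero $x$-frequency in $L^2$, which gives $\mu^{-1/6}\mu^{-1/3}$. The second term is the resonant one. By \eqref{time} it is at most
\[
\mu^{-2/3}\|k_1/p_1\|_2^2\,\|f_1\|_\infty\le\pi\mu^{-2/3}\mu^{-1/6}.
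\]
The third term is at most $\|\bar v_1\Phi\|_2\|p_2w_2g_2\|_2\lesssim\mu^{-2/3}$ by Lemma~\ref{lem:pair}(b). This completes the proof of \eqref{goal}, and hence of \eqref{key}.

\textbf{Bound on $\|\hat\cE\|_1$ for $k=l=0$.} By symmetry it suffices to estimate $\|U_1^y\|_2\|U_2\|_2$, where $k_1=-k_2$ and $l_1=-l_2$. If $k_1\ne0$, then Lemma~\ref{lem:pair}(a) and \eqref{basic} bound this by $C\mu^{-1/6}\mu^{-1/2}$. If $k_1=0$, then $U_1^y=0$ unless $l_1\ne0$. In that case $U_j=u_j$ and $p_1,p_2\ge1$, which gives the bound $\mu^{-1/2}\mu^{1/6}\mu^{-1/2}=\mu^{-5/6}$. Proposition~\ref{prop:main} is proved.

\section{Nonlinear Growth of Vorticity}\label{sec:grow}
\begin{proof}[Proof of Proposition~\ref{prop:grow}]
We work with $z$-independent functions and omit $l=0$. Let
\[
\Omega=\big(\{1\}\times[-1,0]\big)\cup\big(\{2\}\times[-4,-3]\big),\qquad\hat g_{in}=c_N\eps\,\mathbf 1_{\Omega\cup(-\Omega)},
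\]
where $c_N>0$ is chosen so that $\|g_{in}\|_{H^{N+1}}=\eps$. Take $v_{in}=0$ and $b_{in}=(-\p_yg_{in},\p_xg_{in},0)$. Then $U_L$ is planar with zero velocity, and $\hat g_L=S(t,0)\hat g_{in}$. For bounded frequencies and $0\le s\le t\le\mu^{-1/3}$ we have $S(t,s)\approx1$. Thus $\hat g_L\approx\eps$ on $\Omega$, which is the first claim.

By \eqref{avg} and \eqref{BS},
\[
(\p_t-\mu\Delta_t)f_Q=\p_xg_L\,\p_y\Lambda_t^2g_L-\p_yg_L\,\p_x\Lambda_t^2g_L,\qquad f_Q(0)=0.
\]
Only the $x$-frequencies $1$ and $2$ combine to $k=3$. Adding their two orderings, the Fourier transform of the right-hand side at $(3,\eta)$ is a fixed positive multiple of
\[
\int_{\eta_1+\eta_2=\eta}(2\eta_1-\eta_2)\big(3+(2t-\eta_2)^2-(t-\eta_1)^2\big)\,\hat g_L(t,1,\eta_1)\,\hat g_L(t,2,\eta_2)\dd\eta_1.
\]
On the support of the integrand, $2\eta_1-\eta_2\ge1$, and the second bracket is at least $(2t+3)^2-(t+1)^2\ge3t^2$. So there is no cancellation, and Duhamel's formula gives
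\[
\hat f_Q(t,3,\eta)\gtrsim\eps^2t^3\,\big(\mathbf 1_{[-1,0]}*\mathbf 1_{[-4,-3]}\big)(\eta),\qquad0\le t\le\mu^{-1/3}.
\]
Taking the $L^2$ norm in $\eta$ proves the second claim.
\end{proof}

\appendix
\section{Properties of the Weights}
\begin{lemma}\label{lem:w}
Let $l=0$. The weight $w$ is constant in time if $k=0$, and in general
\begin{equation}\label{w1}
|\xi|\le E_kw,\qquad w\lesssim p+\mu^{-1/3}|k|,\qquad w(t)\le e^{\mu^{1/3}(t-s)}w(s)\quad(s\le t).
\end{equation}
If $\xi=\xi_1+\xi_2$ with $l_1=l_2=0$, and $D=|k_1\eta_2-k_2\eta_1|$, then
\begin{equation}\label{w3}
E_kD\le E_{k_1}E_{k_2}\,w_1w_2,\qquad E_kwD\le E_{k_1}E_{k_2}\big(w_1^2w_2+w_2p_1p_2\big).
\end{equation}
\end{lemma}
\begin{proof}
The first bound in \eqref{w1} is immediate. The second follows from $|\eta|\le p+|k|t$ and $te^{-\mu^{1/3}t}\le\mu^{-1/3}$. For the third, $p(t)\le p(s)+|k|(t-s)$ gives $w(t)\le(1+\mu^{1/3}(t-s))w(s)$.

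For \eqref{w3} we may assume $(k_1,k_2)\ne(0,0)$. Let $E=e^{\mu^{1/3}t}$ and $\sigma=\min\{E_{k_1},E_{k_2}\}\ge1$, so that $E_{k_1}E_{k_2}=\sigma E$. Then
\[
D\le|k_1||\eta_2|+|k_2||\eta_1|\le\sigma w_1w_2,
\]
as one checks separately for $k_1k_2\ne0$ and $k_1k_2=0$. This gives the first inequality. By the triangle inequality,
\[
E_kw=E_k(|k|+\mu^{1/3}p)+|\eta|\le E(w_1+w_2).
\]
Multiply by $D$, and use $w_1D\le\sigma w_1^2w_2$ and $w_2D\le w_2p_1p_2$.
\end{proof}

\end{document}
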